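\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[A truncated Codazzi equation and rigidity theorems]{A truncated Codazzi equation and rigidity theorems for $C^2$ hypersurfaces in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact hypersurface in $\Sp^{n+1}$ with scalar curvature $R\ge n(n-1)$ that spans a great $(n-1)$-sphere is a hemisphere. The hypersurface need only be immersed, $C^2$ in the interior and $C^1$ up to the boundary, and no tangency is assumed. This answers a regularity question of Huang and Wu and removes three further hypotheses from their theorem. For hypersurfaces tangent to a great sphere along the boundary, rigidity holds over every weakly mean convex domain, and the mean curvature bound is sharp. In place of Sard's theorem, we use an obstacle problem to prove that the Codazzi equation survives when the shape operator is truncated to the set of positive mean curvature.
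\end{abstract}
\maketitle

\section{Introduction}

Conditions on the intrinsic curvature of a hypersurface in a space form often force convexity or rigidity. Classical examples are the theorems of R.~Sacksteder \cite{Sa} and M.~do~Carmo and F.~Warner \cite{dCW} on sectional curvature, and of S.~Y.~Cheng and S.~T.~Yau \cite{CY} on constant scalar curvature. This paper concerns hypersurfaces $M$ with boundary in $\Sp^{n+1}$, $n\ge2$, whose scalar curvature satisfies $R\ge n(n-1)$. Let $A$ be the shape operator and $H$ its trace. For a $C^2$ hypersurface, $R$ is given by the Gauss equation $R=n(n-1)+H^2-|A|^2$, so the condition reads
\begin{equation}\label{eq:cone}
|A|\le |H|.
\end{equation}
It allows $H$ to change sign at points where $A=0$.

The bound $n(n-1)$ is the one in Min-Oo's conjecture on the rigidity of the hemisphere. The conjecture is false for general metrics, by S.~Brendle, F.~Marques, and A.~Neves \cite{BMN}. It holds under the corresponding Ricci bound, by F.~Hang and X.~Wang \cite{HaW}, and an analogue for small caps was recently obtained by Y.~Zhang and B.~Zhao \cite{ZZ}. L.-H.~Huang and D.~Wu studied it for hypersurfaces, first in Euclidean and hyperbolic space \cite{HW10} and then in the sphere \cite{HW}. In the sphere they proved that $M$ is a hemisphere if it is embedded, two-sided, $C^{n+1}$ in the interior, $C^1$ up to the boundary, and tangent to a great $n$-sphere along a great $(n-1)$-sphere $\p M$. They asked whether $C^2$ is enough in the interior.

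The extra derivatives are used to apply Sard's theorem, which shows that the Gauss map is constant on connected subsets of $\{A=0\}$. For a $C^2$ hypersurface the Gauss map is only $C^1$, and H.~Whitney \cite{Wh} showed that a $C^1$ function can vary along a connected set of critical points. M.~Ghomi \cite{Gh} recently extended the mean convexity theorem of \cite{HW13} without using Sard's theorem. His argument requires $C^{2,1}$ regularity and treats closed hypersurfaces in the domain of a strictly convex function.

We answer the question affirmatively. We also show that tangency, embeddedness, and two-sidedness are unnecessary. All hypersurfaces below are immersed.

\begin{thm}\label{th:hemi}
Let $n\ge2$, and let $M$ be a compact connected hypersurface in $\Sp^{n+1}$ that is $C^2$ in the interior and $C^1$ up to the boundary, with $R\ge n(n-1)$. If the immersion maps $\p M$ diffeomorphically onto a great $(n-1)$-sphere, then $M$ is a hemisphere.
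\end{thm}

The second theorem of \cite{HW} allows any boundary inside a hemisphere, provided that $M$ is tangent from the enclosed region (Definition~\ref{de:tangent}). We prove it for $C^2$ immersions, and we replace the hemisphere by any weakly mean convex domain.

\begin{thm}\label{th:mc}
Let $n\ge 2$, and let $\D$ be a connected open subset of a great sphere $\Sp^n$ whose boundary is nonempty, $C^2$, and has nonnegative mean curvature. Let $M$ be a compact connected hypersurface in $\Sp^{n+1}$ that is $C^2$ in the interior and $C^1$ up to the boundary, with $R\ge n(n-1)$. If $M$ is tangent to $\Sp^n$ at $\p M$ from a nonempty open set $U\subset\D$, then $M=\overline U$.
\end{thm}

Such domains need not lie in a hemisphere, as the solid Clifford torus shows. The theorem fails if the lower bound $0$ for the mean curvature is replaced by any negative constant. If $M$ is $C^2$ up to the boundary, we can state a boundary condition that does not mention a great sphere.

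\begin{thm}\label{th:min}
Let $n\ge2$, and let $M$ be a compact connected hypersurface in $\Sp^{n+1}$ with nonempty boundary, $C^2$ up to the boundary, with $R\ge n(n-1)$. Suppose that the mean curvature vector of $\p M$ in $\Sp^{n+1}$ is everywhere a nonnegative multiple of the inward conormal, as happens when $\p M$ is a minimal submanifold. Then $M$ is totally geodesic.
\end{thm}

For minimal boundaries other than great spheres, we do not know whether $C^1$ regularity at the boundary is enough without tangency.

The main new tool is the following local statement. We call a continuous $1$-form \emph{closed} if it is locally the differential of a $C^1$ function, or equivalently if its distributional exterior derivative vanishes.

\begin{thm}\label{th:codazzi}
Let $M$ be a $C^2$ hypersurface in $\Sp^{n+1}$ with $R\ge n(n-1)$ and unit normal $\nu$. Then the $1$-form $\chi_{\{H>0\}}\,d(F\circ\nu)$ is closed for every $F\in C^\infty(\Sp^{n+1})$.
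\end{thm}

For linear $F$ this is the Codazzi equation for $\chi_{\{H>0\}}A$. When $A$ is Lipschitz, it follows at once from the vanishing of $A$ on $\{H=0\}$, and this observation underlies \cite{Gh}. When $A$ is merely continuous, our proof uses the curvature inequality in an essential way. The idea of comparing a function with the solution of an obstacle problem was suggested by the work of V.~\v{S}ver\'ak \cite{Sv} and D.~Faraco and X.~Zhong \cite{FZ} on truncated Hessian minors. To deduce rigidity we follow the plan of \cite{HW}: we replace parts of $M$ by great spheres, and then compare mean curvatures of slices.

Section~\ref{se:codazzi} proves Theorem~\ref{th:codazzi} and derives from it a substitute for Sard's theorem. Section~\ref{se:tangent} proves Theorem~\ref{th:mc}, and Section~\ref{se:free} proves Theorems~\ref{th:min} and~\ref{th:hemi}. Section~\ref{se:ex} gives examples. Two analytic lemmas are proved in the appendix.

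\section{A truncated Codazzi equation}\label{se:codazzi}

We regard $\Sp^{n+1}$ as the unit sphere in $\R^{n+2}$ and set $A=-d\nu$. Mean curvatures of boundaries are taken with respect to the inward normal, so small balls are mean convex. By \eqref{eq:cone}, $A=0$ wherever $H=0$. Also $H-\la A\xi,\xi\ra\ge H-|A|$ for unit vectors $\xi$. Hence, if $R\ge n(n-1)$ and $H\ge0$ at $p$, then
\begin{equation}\label{eq:trace}
\tr_\Pi A\ge0\qquad\text{for every hyperplane }\Pi\subset T_pM .
\end{equation}
This is the only part of the level set inequality of \cite{HW} that we need.

\subsection{Proof of Theorem~\ref{th:codazzi}}
The statement is local. After a rotation, $M$ is parametrized near a given point by
\begin{equation}\label{eq:gnomonic}
x\mapsto\frac{(1,x,u(x))}{\sqrt{1+|x|^2+u^2}},\qquad u(0)=0,\quad Du(0)=0,
\end{equation}
and $\nu$ is a positive multiple of $(x\cdot Du-u,-Du,1)$. For any function $f$ in place of $u$, the second fundamental form is a positive multiple of $D^2f$. The induced metric $g_{ij}$ is a smooth function of $(x,f,Df)$ that equals $\delta_{ij}$ at $(0,0,0)$. Thus $R-n(n-1)$ is a positive multiple of
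\[
S[f]=(g^{ik}g^{jl}-g^{il}g^{jk})f_{ik}f_{jl}.
\]
Fix $\delta>0$ such that $|x|+|f|+|Df|\le\delta$ implies
\begin{equation}\label{eq:near}
\bigl|S[f]-(\Delta f)^2+|D^2f|^2\bigr|\le\tfrac12|D^2f|^2,\qquad |g^{ij}f_{ij}-\Delta f|\le\tfrac12|D^2f| .
\end{equation}
Fix a ball $B$ centered at $0$ with $u\in C^2(\overline B)$ and $|x|+|u|+|Du|\le\delta/2$ on $B$. Since $S[u]\ge0$, we have $|D^2u|\le\sqrt2\,|\Delta u|$, and $H$ has the sign of $\Delta u$. Put $\chi=\chi_{\{\Delta u>0\}}$.

For $\epsilon>0$, let $\zeta$ be the solution of the double obstacle problem in Lemma~\ref{le:obstacle}. Set
\[
v=u+\zeta,\qquad O=\{|\zeta|<\epsilon\},\qquad C_\pm=\{\zeta=\pm\epsilon\}.
\]
Then $|\zeta|\le\epsilon$, $\zeta=0$ on $\p B$, and almost everywhere
\begin{equation}\label{eq:obst}
-\Delta\zeta=\chi_O\Delta u,\qquad \pm\Delta u\ge0\ \text{ on }C_\pm,\qquad D\zeta=0,\ D^2\zeta=0\ \text{ on }C_+\cup C_- .
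\end{equation}
The functions $\zeta$ are bounded in $W^{2,n+1}(B)$, so they tend to $0$ in $C^1(\overline B)$ as $\epsilon\to0$. In particular, \eqref{eq:near} applies to $v$ for small $\epsilon$.

We need two estimates. First, the functions $\chi_O\Delta u=-\Delta\zeta$ are uniformly bounded and tend to zero as distributions, hence weakly-$*$ in $L^\infty$. Testing against the sign of $\Delta u$ gives $\int_O|\Delta u|\to0$. Therefore
\begin{equation}\label{eq:est1}
\int_B|D\zeta|^2=\int_O\zeta\,\Delta u=o(\epsilon).
\end{equation}
Second, fix $0\le\varphi\in C_c^\infty(B)$. Lemma~\ref{le:variation} gives $\int_B\varphi\,(S[u]-S[v])\le C\epsilon$. Almost everywhere on $C_+\cup C_-$ we have $|S[u]-S[v]|\le C\epsilon$, by \eqref{eq:obst}. On $O$ the function $v$ is harmonic, so $S[v]\le-\frac12|D^2v|^2$, while $S[u]\ge0$. Therefore
\begin{equation}\label{eq:est2}
\int_O\varphi\,|D^2v|^2\le C\epsilon .
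\end{equation}

Now let $\psi=(\epsilon+\zeta)/2\epsilon$, which equals $1$ on $C_+$ and $0$ on $C_-$. By \eqref{eq:obst}, and because $D^2u=0$ where $\Delta u=0$, we have $\psi D^2v=\chi D^2u$ almost everywhere on $C_+\cup C_-$. On $O$ the difference is at most $|D^2v|+\sqrt2|\Delta u|$. Hence $\psi\,dv_k\to\chi\,du_k$ in $L^1_{\rm loc}$ for each $k$. Moreover $d(\psi\,dv_k)=d\psi\wedge dv_k$ vanishes almost everywhere outside $O$, and
\[
\int_B\varphi\,|d\psi\wedge dv_k|\le\frac1{2\epsilon}\Bigl(\int_B\varphi|D\zeta|^2\Bigr)^{1/2}\Bigl(\int_O\varphi|D^2v|^2\Bigr)^{1/2}\to0
\]
by \eqref{eq:est1} and \eqref{eq:est2}. Thus $\chi\,du_k$ is closed.

Put $Q^k=u_k$ for $1\le k\le n$ and $Q^0=x\cdot Du-u$. The form $\chi\,dQ^0=\sum x_k\,\chi\,du_k$ is also closed, since $\sum dx_k\wedge\chi\,du_k=0$. We can write $F\circ\nu=G(Q)$ with $G$ smooth. Then $\chi\,d(F\circ\nu)=\sum G_a(Q)\,\chi\,dQ^a$ has exterior derivative $\sum G_{ab}(Q)\,dQ^b\wedge\chi\,dQ^a=0$. \qed

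\subsection{Flattening the Gauss map}
The next lemma takes the place of Sard's theorem. The point $K$ is included so that the hypersurface may be only $C^1$ where its normal takes one particular value.

\begin{lemma}\label{le:flat}
Let $\Lambda$ be a connected $C^1$ hypersurface in $\Sp^{n+1}$, without boundary, with continuous unit normal $\nu$. Let $K\subset\Sp^{n+1}$ be empty or a single point, and let $W=\{\nu\notin K\}$. Suppose that $W$ is $C^2$ with $R\ge n(n-1)$, and that every closed $1$-form on $\Lambda$ vanishing outside $W$ is exact. If $p\in W$ and $H(p)>0$, then there are an open set $E$ with $p\in E\subset W\cap\{H>0\}$ and a continuous map $\tilde\nu:\Lambda\to\Sp^{n+1}$ such that:
\begin{enumerate}
\item $\tilde\nu=\nu$ on $\overline E$, and $\tilde\nu$ is constant on each component of $\Lambda\setminus\overline E$;
\item on $\{\tilde\nu\notin K\}$, the map $\tilde\nu$ is $C^1$ and $d\tilde\nu=\chi_E\,d\nu$.
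\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the set of smooth functions on $\Sp^{n+1}$ that vanish near $K$. It separates points, and $F\circ\nu\in C^1(\Lambda)$ for $F\in\mathcal F$. List the components of $W\cap\{H>0\}$ as $\Omega_1,\Omega_2,\dots$, with $p\in\Omega_1$. If $E$ is a union of some of them, then $A=0$ on $W\cap\p E$, so $\chi_E\,d(F\circ\nu)$ is continuous. Call $E$ \emph{admissible} if it contains $\Omega_1$ and these forms are closed for all $F\in\mathcal F$.

The union of all the $\Omega_k$ is admissible by Theorem~\ref{th:codazzi}. Admissibility is preserved under pointwise limits of $\chi_E$, by dominated convergence. A diagonal argument therefore gives an admissible $E$ that minimizes $\sum_{\Omega_k\subset E}2^{-k}$.

For $F\in\mathcal F$, let $f_F\in C^1(\Lambda)$ be the primitive of $\chi_E\,d(F\circ\nu)$ that equals $F\circ\nu$ on $\Omega_1$. The function $\phi=F\circ\nu-f_F$ has $d\phi=0$ on $E$. Hence $E'=E\cap\{\phi=0\}$ is a union of components containing $\Omega_1$. For $G\in\mathcal F$ we have $df_G=0$ outside $E$, so $d\phi\wedge df_G=0$. Thus $e^{-j\phi^2}df_G$ is closed for every $j$, and so is its limit $\chi_{E'}\,d(G\circ\nu)$. This shows that $E'$ is admissible, and minimality gives $E'=E$. Consequently
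\[
f_F=F\circ\nu\quad\text{on }\overline E,\qquad\text{for every }F\in\mathcal F.
\]

Let $V$ be a component of $\Lambda\setminus\overline E$. Its boundary is nonempty and lies in $\overline E$. Each $f_F$ is constant on $\overline V$, so $\nu$ is constant on $\p V$. Define $\tilde\nu$ to be this constant on $V$, and to be $\nu$ on $\overline E$. Then $F\circ\tilde\nu=f_F$ on $\Lambda$ for all $F\in\mathcal F$. Since $\mathcal F$ separates the points of the compact space $\Sp^{n+1}$, the map $\tilde\nu$ is continuous. For (2), choose $F$ to be a coordinate function near a given value of $\tilde\nu$.
\end{proof}

\section{Rigidity in spheres}\label{se:tangent}

Let $\Sp^n=\Sp^{n+1}\cap e^\perp$, with round metric $g_0$, connection $\nabla$, and position vector $y$. The \emph{graph} of a function $w$ on a domain in $\Sp^n$ is the hypersurface $(y+we)/\sqrt{1+w^2}$. Set
\[
J=\nabla w+wy\in e^\perp,\qquad \B(w)=\nabla^2w+wg_0 .
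\]
The upward normal of the graph is $(e-J)/\sqrt{1+|J|^2}$. The differential $dJ$ is tangent to $\Sp^n$ and is given by $\B(w)$. The second fundamental form is a positive multiple of $\B(w)$, and the induced metric $g$ is a positive multiple of
\begin{equation}\label{eq:metric}
g_0+\frac{dw\otimes dw}{1+w^2}.
\end{equation}
The graph of a linear function $\ell=\la J_0,y\ra$ is a great sphere, and $\B(\ell)=0$. Hence, at points where the graph of $w$ has $H\ge0$ and $v=w-\ell\le0$,
\begin{equation}\label{eq:sub}
g^{ij}\nabla_i\nabla_jv\ge-v\,g^{ij}(g_0)_{ij}\ge0 .
\end{equation}
The coefficients depend only on $w$ and $dw$. So the strong maximum principle and Hopf's boundary point lemma \cite[Theorem 3.5 and Lemma 3.4]{GT} apply to $v$.

\begin{defn}\label{de:tangent}
Let $U\subset\Sp^n$ be open. We say that $M$ is \emph{tangent to $\Sp^n$ at $\p M$ from $U$} if a neighborhood of $\p M$ in $M$ is parametrized as the graph of a $C^1$ function $w$ on a neighborhood of $\p U$ in $\overline U$, with $\p M$ corresponding to $\p U$, and $w=0$, $dw=0$ on $\p U$.
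\end{defn}

Let $N$ be a connected immersed $C^2$ hypersurface of $\Sp^n$, without boundary, with a unit normal for which its mean curvature is nonnegative. Suppose that the normal exponential map is a local diffeomorphism on $\Lambda=N\times(-a,a)$. We use it to pull back the smooth structure, $g_0$, and $y$ to $\Lambda$. The second coordinate $\rho$ is then a $C^2$ function with $|\nabla\rho|=1$. The principal curvatures of its level sets satisfy $\kappa_i'=1+\kappa_i^2$. Their sum $-\Delta\rho$ therefore has derivative at least $(n-1)+(\Delta\rho)^2/(n-1)$, and so
\begin{equation}\label{eq:riccati}
\Delta\rho\le-(n-1)\tan\rho\qquad\text{for }\rho\ge0 .
\end{equation}

\begin{prop}\label{pr:collar}
Let $w\in C^1(\Lambda)$ vanish outside $N_0\times[0,a)$, where $N_0\subset N$ is compact. Suppose that on $\{J\ne0\}$ the function $w$ is $C^2$ and its graph has $R\ge n(n-1)$. Then $w=0$ on $\{\rho<a'\}$ for some $a'>0$.
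\end{prop}

\begin{proof}
Decrease $a$ so that $|J|\le\frac12$ on $\Lambda$, and so that the operator norm of $\nabla^2\rho$ on $N_0\times[0,a)$ is at most a constant $L$ with $7La\le1$. It suffices to show that $H=0$ on $\{J\ne0,\ \rho<a/2\}$. Indeed, $J$ is then locally constant on this set, so by continuity it vanishes on the connected set $\{\rho<a/2\}$. Suppose instead that $H(p)\ne0$ at a point $p$ of this set. Replacing $w$ by $-w$ if necessary, assume $H(p)>0$.

\emph{Step 1: Replacement.} A closed form on $\Lambda$ that vanishes on $\{\rho<0\}$ is exact. So Lemma~\ref{le:flat} applies with $K=\{e\}$, and gives $E$ and $\tilde\nu$. Put
\[
\tilde J=e-\frac{\tilde\nu}{\la\tilde\nu,e\ra},\qquad \tilde w=\la\tilde J,y\ra .
\]
Then $\tilde J=J$ and $\tilde w=w$ on $\overline E$, and $|\tilde J|\le\frac12$. On $\{\tilde J\ne0\}$ we have $d\tilde J=\chi_E\,dJ$, which is orthogonal to $y$, so $d\tilde w=\la\tilde J,dy\ra$. Thus on this set $\tilde w$ is $C^2$, with
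\[
\nabla\tilde w+\tilde wy=\tilde J,\qquad \B(\tilde w)=\chi_E\B(w),
\]
and its graph has $R\ge n(n-1)$ and $H\ge0$.

If $\tilde J(x_0)=0$, then $\tilde w(x)=o(\operatorname{dist}(x,x_0))$. To see this, integrate $d\tilde w$ along the geodesic from $x_0$ to $x$, starting at the last zero of $\tilde J$. Hence $\tilde w\in C^1(\Lambda)$, and $\nabla\tilde w+\tilde wy=\tilde J$ everywhere.

\emph{Step 2: A comparison function.} The complement of $N_0\times[0,a)$ is connected and misses $\overline E$. Let $V_0$ be the component of $\Lambda\setminus\overline E$ containing it, and let $J_0$ be the value of $\tilde J$ on $V_0$. Set
\[
\ell=\la J_0,y\ra,\qquad v=\tilde w-\ell,\qquad \Sigma=\operatorname{supp}v .
\]
Then $E\subset\Sigma\subset\Lambda\setminus V_0$. On $\p V_0$ we have $|\ell|=|w|\le\rho/2$. Every point of $\Lambda\setminus V_0$ lies on or above a point of $\p V_0$ on the same normal geodesic, and $|\nabla\ell|\le\frac12$. Hence $|\ell|\le\rho/2$ on $\Sigma$.

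On $\{|\ell|<\rho\}$ define
\[
f=\rho-\ell^2/\rho,\qquad t=\ell/\rho,\qquad \omega=d\ell-t\,d\rho .
\]
Since $f$ is homogeneous of degree one in $(\rho,\ell)$ and $\B(\ell)=0$,
\begin{equation}\label{eq:f}
df=(1-t^2)\,d\rho-2t\,\omega,\qquad \B(f)=(1+t^2)\B(\rho)-\frac2\rho\,\omega\otimes\omega .
\end{equation}
Also $|df|\ge1+t^2-|t|>0$. Set $f=0$ on $\Sigma\cap\{\rho=0\}$. Then $f$ is continuous on $\Sigma$, with $\frac34\rho\le f\le\rho$. The set $\Sigma_b=\Sigma\cap\{f\le b\}$ is compact for $b<3a/4$, so $f$ attains a minimum $m<a/2$ on $\Sigma$.

Each point of $\Sigma_m$ is a limit of points outside $\Sigma$. So $v=0$, $dv=0$, and $\tilde J=J_0$ on $\Sigma_m$. We choose $b\in(m,3a/4)$ such that $\tilde J\ne0$ on $\Sigma_b\cap\{v\ne0\}$. If $J_0=0$, any $b$ will do. If $J_0\ne0$, any $b$ close to $m$ will do, by compactness.

\emph{Step 3: $v\le0$ on $\Sigma_b$.} The quotient $v/f$ tends to zero uniformly as $\rho\to0$. If the claim fails, then $v/f$ attains a positive maximum $c$ over $\Sigma_b$ at a point $x$ with $\rho>0$. Near $x$ we have $v\le cf$ on $\{f\le f(x)\}$. Thus at $x$ we have $dv=\lambda\,df$ with $\lambda\ge c$, and $\nabla^2v\le\lambda\nabla^2f$ on $\Pi=\ker df$. As $v\le\lambda f$ at $x$, it follows that
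\[
\B(\tilde w)=\B(v)\le\lambda\,\B(f)\quad\text{on }\Pi .
\]
On $\Pi$ we have $d\tilde w=d\ell$. By \eqref{eq:metric}, the metric of the graph of $\tilde w$ on $\Pi$ is a multiple of $g'=g_0+d\ell\otimes d\ell/(1+\tilde w^2)$, and $g_0\le g'\le2g_0$. So \eqref{eq:trace} gives $\tr_{g'}\B(f)|_\Pi\ge0$.

We now show that this trace is negative. Let $s$ be the $g_0$-norm of $\omega|_\Pi$. By \eqref{eq:f} and $|t|\le\frac12$, the restrictions of $d\rho$ and $d\ell$ to $\Pi$ have norms at most $4s/3$ and $5s/3$. Since $\nabla^2\rho(\nabla\rho,\cdot)=0$, the $g_0$-trace of $\nabla^2\rho|_\Pi$ differs from $\Delta\rho$ by at most $L(4s/3)^2\le2Ls^2$. Passing from $g_0$ to $g'$ changes this trace by at most $L(5s/3)^2\le3Ls^2$. Using \eqref{eq:f} and \eqref{eq:riccati}, we obtain the contradiction
\begin{align*}
\tr_{g'}\B(f)|_\Pi&\le(1+t^2)\bigl(\Delta\rho+(n-1)\rho+5Ls^2\bigr)-s^2/\rho\\
&\le(1+t^2)(n-1)(\rho-\tan\rho)+(7L-1/\rho)s^2<0 .
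\end{align*}

\emph{Step 4: Conclusion.} Take a small ball centered at a point of $\Sigma_m$. On it $v\le0$, and $v$ vanishes at the center but not identically. Where $v<0$, it is $C^2$ and satisfies \eqref{eq:sub}. Choose a smaller ball in $\{v<0\}$ whose boundary touches $\{v=0\}$ inside the first ball. Hopf's lemma gives $dv\ne0$ at the touching point. This is impossible, because that point is an interior maximum of the $C^1$ function $v$.
\end{proof}

\begin{coro}\label{co:touch}
Let $w$ be $C^1$ near $p\in\Sp^n$. Suppose that on $\{J\ne0\}$ it is $C^2$ and its graph has $R\ge n(n-1)$. Suppose that $w$ vanishes on one side of a $C^2$ hypersurface $\Gamma$ through $p$, and that $\Gamma$ has positive mean curvature at $p$ with respect to the normal pointing to the other side. Then $w=0$ near $p$.
\end{coro}

\begin{proof}
Bend $\Gamma$ slightly to obtain a small mean convex disk $N$ through $p$ such that $\overline N\setminus\{p\}$ lies in the open side where $w=0$. Let $N_0\subset N$ be a compact neighborhood of $p$. For small $a$, the function $w$ vanishes on $N\times(-a,a)$ outside $N_0\times[0,a)$, and Proposition~\ref{pr:collar} applies.
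\end{proof}

All three rigidity theorems will be deduced from the next one.

\begin{theorem}\label{th:general}
Let $M$ be a compact connected $C^1$ hypersurface in $\Sp^{n+1}$ with nonempty boundary. Let $Z\supset\p M$ be a closed subset on which the tangent great $n$-sphere of $M$ is locally constant. Suppose that $M\setminus Z$ is $C^2$ with $R\ge n(n-1)$. Suppose also that each component of $\p M$ is an immersed $C^2$ hypersurface of its tangent great sphere, with nonnegative mean curvature with respect to the inward conormal. Then $M$ lies in a great $n$-sphere.
\end{theorem}

\begin{proof}
Let $Y\subset M$ be the open set of points that have a neighborhood contained in a great $n$-sphere. Near a component $N$ of $\p M$, the hypersurface is the graph of a function $w$ on $N\times[0,a)$, and $J=0$ on $Z$ if $a$ is small. Extend $w$ by zero and apply Proposition~\ref{pr:collar} with $N_0=N$. This shows that $\p M\subset Y$.

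Suppose $Y\ne M$. Let $\gamma:[0,t]\to M$ be a shortest unit speed path from $\p M$ to $M\setminus Y$, with endpoints $q\in\p M$ and $p\notin Y$. The component of $Y$ containing $\gamma([0,t))$ lies in a great sphere $\Sp^n$. The path $\gamma$ is a great circle arc orthogonal to $\p M$, and $M$ is tangent to $\Sp^n$ at $p$. So the projection to $\Sp^n$ is a local diffeomorphism near $\gamma$, and $M$ is the graph of a function $w$ near $p$.

We construct a barrier at $p$ by the device of Calabi \cite{Ca}, using positive curvature as in Frankel's theorem \cite{Fr}. Let $\kappa_i$ be the principal curvatures of $\p M$ at $q$. For $0<s<\min(t,\pi)$, the ball of radius $s$ about $\gamma(s)$ does not cross $\p M$ near $q$, so $\kappa_i\le\cot s$. Since $\max\kappa_i\ge0$, it follows that $t\le\pi/2$ and $\kappa_i\le\cot t$.

Fix $0<\epsilon<t$. Let $\Gamma_0\subset\Sp^n$ be a smooth hypersurface tangent to $\p M$ at $q$, with the same principal directions there and with principal curvatures $\kappa_i-\epsilon$. Near $q$ it does not enter the interior of $M$. It has no focal point on $\gamma$, so its parallel hypersurface $\Gamma_t$ is smooth near $p$. By the Riccati equation, the mean curvature of $\Gamma_t$ at $p$ is at least $\sum\kappa_i-(n-1)\epsilon+(n-1)t>0$.

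A normal geodesic of $\Gamma_0$ close to $\gamma$ meets $\p M$ near $q$ and then lifts to $M$. As long as the lift stays in $Y$, it lies in $\Sp^n$ and has unit speed. By the choice of $t$, it cannot leave $Y$ before time $t$. Hence $w$ vanishes on the side of $\Gamma_t$ facing $\Gamma_0$. The hypothesis on $Z$ ensures that $w$ is $C^2$ on $\{J\ne0\}$ near $p$. Corollary~\ref{co:touch} now gives $p\in Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mc}]
Attach $Z=\overline\D\setminus U$ to $M$ along $\p U$. The extension of $w$ by zero is $C^1$, so we obtain a compact connected $C^1$ hypersurface with boundary $\p\D$. By Theorem~\ref{th:general}, it lies in $\Sp^n$. Attaching $\Sp^n\setminus\D$ as well gives a closed connected manifold with a local homeomorphism to $\Sp^n$. Since $n\ge2$, this map is a homeomorphism. Hence $M$ is embedded with image $\overline U$.
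\end{proof}

\section{Rigidity without tangency}\label{se:free}

With two derivatives at the boundary, tangency follows directly from \eqref{eq:cone}.

\begin{proof}[Proof of Theorem~\ref{th:min}]
Let $\eta$ be the inward conormal. The $\nu$-component of the mean curvature vector of $\p M$ is $H-\la A\eta,\eta\ra$, and it vanishes by hypothesis. Then \eqref{eq:cone} forces $A=H\,\eta\otimes\eta$, so $\nu$ is locally constant on $\p M$. Each boundary component thus lies in the great sphere $\nu^\perp$, and it is weakly mean convex there by hypothesis. Apply Theorem~\ref{th:general} with $Z=\p M$.
\end{proof}

With only one derivative at the boundary, we argue differently.

\begin{prop}\label{pr:tangent}
Under the hypotheses of Theorem~\ref{th:hemi}, the tangent great $n$-sphere of $M$ is constant along $\p M$.
\end{prop}

\begin{proof}[Proof for $n=2$]
We use the absence of saddle points, in the spirit of Chern and Lashof \cite{CL}. Near a boundary point, write $M$ in the form \eqref{eq:gnomonic} over a half-disk in $\{x_2\ge0\}$. Then $u(x_1,0)=0$, and $\det D^2u\ge0$ for $x_2>0$. We must show that $u_2(\cdot,0)$ is constant.

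Suppose not. After translating and reflecting $x_1$, there are a rectangle $T=[0,l]\times[0,\delta]$ and an open interval $I$ such that
\[
u_2(0,s)<\lambda<u_2(l,s)\qquad\text{for }\lambda\in I,\ 0\le s\le\delta .
\]
Sard's theorem holds for $C^1$ maps between manifolds of equal dimension. By this and Fubini's theorem, we can choose $\lambda\in I$ so that $\lambda\delta$ is a regular value of $u(\cdot,\delta)$, and so that $(\mu,\lambda)$ is a regular value of $Du$ on $\{x_2>0\}$ for almost every $\mu$. Fix a small such $\mu>0$, and put $f=u-\mu x_1-\lambda x_2$. Every critical point of $f$ in $T$ has $x_2>0$ and $\det D^2f>0$. It is thus a strict local extremum, and is isolated in its level set.

For $c\in(-\mu l,0)$, the level set $\{f=c\}$ avoids the corners of $T$ and is transverse to its edges. Indeed, $f_1=-\mu$ on the bottom edge, $f_2<0$ on the left edge, and $f_2>0$ on the right edge. On the top edge the assertion holds for small $\mu$, because $u(\cdot,\delta)-\lambda\delta$ has only simple zeros, none of them at an endpoint.

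The component of $\{f=c\}$ through its unique point on the bottom edge is therefore a regular arc. Its other endpoint depends continuously on $c$ and is never a corner, so it stays on one edge. But this endpoint is on the left edge for $c$ near $0$, and on the right edge for $c$ near $-\mu l$. This is a contradiction.
\end{proof}

\begin{proof}[Proof for $n\ge3$]
Write points of $\R^{n+2}=\R^n\times\mathbb C$ as $(\xi,z)$, so that $\p M$ is the unit sphere $N$ of $\R^n$. On $M$, the quotient $z/|z|$ extends continuously to $\p M$ as the inward conormal. Hence $|z|$ is $C^1$ up to the boundary, with conormal derivative $1$. So $y=\xi/|\xi|$ and $r=\arcsin|z|$ are $C^1$ coordinates on a collar $N\times[0,a)$. In these coordinates the immersion is
\[
X=(\cos r\;y,\ \sin r\;e^{i\theta}),
\]
where $\theta$ is real-valued and continuous up to $r=0$, because $N$ is simply connected. Choose the normal with $\nu=(0,ie^{i\theta})$ at $r=0$.

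For a unit vector $\mu=(\alpha,\beta)$ with $\beta\ne0$, define $\vartheta_\mu$ modulo $2\pi$ and the function $\tau_\mu$ by
\[
\beta=i|\beta|e^{i\vartheta_\mu},\qquad \tau_\mu(y,r)=\frac{\la\alpha,y\ra\cot r}{|\beta|}.
\]
The point with coordinates $(y,r,\theta)$ lies on $\mu^\perp$ if and only if $\sin(\vartheta_\mu-\theta)=\tau_\mu$. Where $|\tau_\mu|<1$, let $P_\mu(y,r)\in\mu^\perp$ be the point with $\theta=\vartheta_\mu-\arcsin\tau_\mu$.

As $r\to0$, we have $\vartheta_\nu-\theta\to0$ uniformly. So we may decrease $a<1$ until the following hold on $\Lambda=N\times(0,a)$: the normal $\nu$ is uniformly continuous, $|\beta|\ge\frac12$, $X=P_\nu(y,r)$, and
\[
|\tau_\nu|\le\epsilon(r)\le\tfrac12,
\]
where $\epsilon$ is nondecreasing and $\epsilon(0+)=0$.

It suffices to show that $H=0$ on $\{r<a/2\}$. Suppose $H(p)\ne0$ and $r(p)<a/2$. After the reflection $z\mapsto\bar z$ if necessary, $H(p)>0$. Since $\Lambda$ is simply connected, Lemma~\ref{le:flat} applies with $K=\emptyset$ and gives $E$ and $\tilde\nu=(\tilde\alpha,\tilde\beta)$.

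Let $V$ be a component of $\Lambda\setminus\overline E$, and let $\mu=(\alpha,\beta)$ be the value of $\tilde\nu$ on it. Since $\nu=\mu$ on $\p V$ and $\cot$ is decreasing,
\begin{equation}\label{eq:above}
|\tau_\mu(y,r)|\le\epsilon(r)\quad\text{whenever }(y,r')\in\p V\text{ for some }r'\le r .
\end{equation}
If $\alpha=0$, then $\tau_\mu=0$. If $\alpha\ne0$, then $\p V$ stays away from $r=0$, so a thin collar $N\times(0,c)$ is either disjoint from $V$ or contained in $V$. In the first case, \eqref{eq:above} applies at every point of $V$. In the second case we call $V$ \emph{exceptional}. At most one component is exceptional, and outside it $|\tau_{\tilde\nu}|\le\epsilon(r)$.

On the open set $\{|\tau_{\tilde\nu}|<1\}$, define $\tilde X=P_{\tilde\nu}(y,r)$. This is a $C^1$ immersion that agrees with $X$ on $\overline E$, and
\[
\la d\tilde X,\tilde\nu\ra=-\la\tilde X,d\tilde\nu\ra=-\chi_E\la X,d\nu\ra=0 .
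\]
Its normal $\tilde\nu$ is $C^1$, so it is a $C^2$ hypersurface. Its shape operator is $\chi_EA$, so it has $R\ge n(n-1)$ and $H\ge0$.

\emph{Case 1: there is an exceptional component $V$.} Let $\mu$ be the value of $\tilde\nu$ on $V$. The condition in \eqref{eq:above} holds at every point of $\Lambda\setminus V$. Hence on $\Lambda\setminus V$ the function
\[
h=\la P_\mu,(0,e^{i\vartheta_\mu})\ra=\sin r\,\sqrt{1-\tau_\mu^2}
\]
lies between $\frac{\sqrt3}2\sin r$ and $\sin r$. The set $\Lambda\setminus V$ stays away from $r=0$ and contains $p$, where $h<\sin\frac a2<\frac{\sqrt3}{2}\sin a$. So $h$ attains its minimum over $\Lambda\setminus V$ at some point $x$, and $0<h(x)<1$.

Via $P_\mu$, the function $h$ is a height function on the great sphere $\mu^\perp$. Thus $dh(x)\ne0$, which implies $x\in\p V\subset\overline E$. Moreover, the level set of $h$ through $x$ bounds a cap $\{h>h(x)\}$ of radius less than $\pi/2$. Near $x$, we have $\tilde X=P_\mu$ outside this cap. By Corollary~\ref{co:touch}, $\tilde X$ is totally geodesic near $x$. This contradicts $x\in\overline E$.

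\emph{Case 2: no component is exceptional.} Now $\tilde X=(\cos r\,y,\sin r\,e^{i\tilde\theta})$ is defined on all of $\Lambda$, with $\tilde\theta$ real-valued and $C^2$. Along any path, the oscillation of $\tilde\nu$ is at most that of $\nu$. So $\tilde\nu$ extends continuously to $r=0$, and so does $\tilde\theta$, because $\tau_{\tilde\nu}\to0$.

The quantity
\[
k=\la\tilde\beta,ie^{i\tilde\theta}\ra=|\tilde\beta|\sqrt{1-\tau_{\tilde\nu}^2}
\]
is bounded below by a positive constant. We can therefore solve $\la d\tilde X,\tilde\nu\ra=0$ for $\sin r\,d\tilde\theta$. This shows that $\tilde X$ is a $C^1$ immersion up to $r=0$, where its normal is $(0,ie^{i\tilde\theta})$.

Let $\theta_*=\max_N\tilde\theta(\cdot,0)$. We claim that $\tilde\theta\le\theta_*$. Otherwise, for some $b<a$ and some $c>0$, the function $\tilde\theta-cr$ attains its maximum over $N\times[0,b]$ at a point with $r>0$. There $\nabla_y\tilde\theta=0$, $\Delta_y\tilde\theta\le0$, and $\tilde\theta_r>0$. Since $\cos r\,\tilde X-\sin r\,\tilde X_r$ is orthogonal to $\tilde\nu$, we have
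\[
\la\tilde\alpha,y\ra=k\,\tilde\theta_r\sin^2r>0 .
\]
The trace of the shape operator on the tangent space of the slice $\{r=\text{const}\}$ is then
\[
\frac{\la\Delta_y\tilde X,\tilde\nu\ra}{\cos^2r}=\frac{-(n-1)\cos r\,\la\tilde\alpha,y\ra+k\sin r\,\Delta_y\tilde\theta}{\cos^2r}<0,
\]
contrary to \eqref{eq:trace}. This proves the claim.

Put $\mu=(0,ie^{i\theta_*})$, and consider a point of $N\times[0,a)$ where $\tilde\theta=\theta_*$. There $\tilde\nu=\mu$, and nearby $\la\tilde X,\mu\ra=\sin r\sin(\tilde\theta-\theta_*)\le0$. So $\tilde X$ is locally the graph of a function $w\le0$ over a ball or half-ball in $\mu^\perp$, with $w=0$ and $dw=0$ at the center. By \eqref{eq:sub}, the strong maximum principle, and Hopf's lemma, $w$ vanishes identically. Thus the nonempty set $\{\tilde\theta=\theta_*\}$ is open and closed in $N\times[0,a)$, and $\tilde X$ is totally geodesic. This contradicts $H(p)>0$.
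\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hemi}]
By Proposition~\ref{pr:tangent}, $M$ is tangent to a single great sphere $\Sp^n$ along $\p M$, which is an equator of $\Sp^n$. The inward conormal points into one of the two hemispheres. Apply Theorem~\ref{th:mc} with $U=\D$ equal to that open hemisphere.
\end{proof}

\section{Examples}\label{se:ex}

The first example shows that Theorem~\ref{th:mc} covers domains that lie in no hemisphere.

\begin{ex}
Let $n\ge3$ and $1\le k\le n-2$. Let $\D\subset\Sp^n$ be the tube of radius $s<\pi/2$ about a great $k$-sphere. Its boundary has mean curvature $(n-k-1)\cot s-k\tan s$. So Theorem~\ref{th:mc} applies whenever $\tan^2s\le(n-k-1)/k$. Equality gives the minimal Clifford hypersurfaces. Since $\D$ is open and contains a great circle, it lies in no closed hemisphere.
\end{ex}

The second example shows that the mean curvature condition is sharp in every dimension. It is related to \cite[Example 5.2]{HW}, and the convex body is the one used in \cite[Section 6.1]{Gh}.

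\begin{ex}
Fix $s\in(0,\pi/2)$. Let $\phi\ge0$ be a smooth convex function on $[0,\infty)$ that vanishes exactly on $[0,\tan^2s]$. The set
\[
\{(x,x_{n+1})\in\R^n\times\R:\ \phi(|x|^2)+(x_{n+1}-1)^2\le1\}
\]
is a smooth convex body. Its boundary contains the flat disk $\{|x|\le\tan s,\ x_{n+1}=0\}$. Remove the interior of this disk from the boundary, and map the rest to $\Sp^{n+1}$ by the central projection used in \eqref{eq:gnomonic}.

Central projection preserves convexity. We therefore obtain a smooth compact embedded hypersurface $M$ with sectional curvature at least $1$, which is not totally geodesic. It is tangent to $\Sp^n$ at $\p M$ from a cap of radius $\pi-s$. The boundary of that cap has mean curvature $-(n-1)\cot s$, which tends to $0$ as $s\to\pi/2$. Hence neither Theorem~\ref{th:mc} nor Theorem~\ref{th:min} holds with any negative lower bound in place of $0$.
\end{ex}

\appendix
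\section{Two analytic lemmas}

Let $B\subset\R^n$ be a ball, with $n\ge2$. The first lemma is the standard penalization argument for an obstacle problem.

\begin{lemma}\label{le:obstacle}
Let $u\in C^2(\overline B)$ and $\epsilon>0$. There is $\zeta\in W^{2,n+1}(B)$, with $\zeta=0$ on $\p B$ and $|\zeta|\le\epsilon$, that satisfies \eqref{eq:obst} almost everywhere. Its $W^{2,n+1}$ norm is bounded independently of $\epsilon$.
\end{lemma}

\begin{proof}
Let $f^\pm\ge0$ be the positive and negative parts of $\Delta u$, and let $\beta(s)=\min\{1,\max\{s,0\}\}$. For each $j\ge1$, Schauder's fixed point theorem and the $L^p$ estimates \cite[Chapter 9]{GT} give a solution of
\[
-\Delta\zeta_j=f^+\beta\bigl(j(\epsilon-\zeta_j)\bigr)-f^-\beta\bigl(j(\epsilon+\zeta_j)\bigr),\qquad \zeta_j=0\text{ on }\p B .
\]
Its $W^{2,n+1}$ norm is at most $C\sup|\Delta u|$. It is subharmonic on $\{\zeta_j>\epsilon\}$ and superharmonic on $\{\zeta_j<-\epsilon\}$, so $|\zeta_j|\le\epsilon$.

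A subsequence converges to some $\zeta$, uniformly and weakly in $W^{2,n+1}$. On $\{|\zeta|<\epsilon\}$ we get $-\Delta\zeta=\Delta u$. Almost everywhere on $\{\zeta=\pm\epsilon\}$, the first and second derivatives of $\zeta$ vanish. On $\{\zeta=\epsilon\}$ the limit equation thus reads $0=\sigma f^+-f^-$ with $0\le\sigma\le1$, which forces $f^-=0$ almost everywhere there. In the same way, $f^+=0$ almost everywhere on $\{\zeta=-\epsilon\}$.
\end{proof}

\begin{lemma}\label{le:variation}
Let $a^{ijkl}(x,z,p)$ be smooth functions that are antisymmetric in $(i,j)$ and in $(k,l)$, and vanish for $x$ outside a compact subset of $B$. Put
\[
I(f)=\int_Ba^{ijkl}(x,f,Df)f_{ik}f_{jl}\,dx .
\]
For $f_0,f_1$ in a bounded subset of $W^{2,n+1}(B)$, we have $|I(f_1)-I(f_0)|\le C\sup|f_1-f_0|$.
\end{lemma}

\begin{proof}
The space $W^{2,n+1}(B)$ embeds in $C^1(\overline B)$, and $I$ is continuous on it. We may therefore assume that $f_0$ and $f_1$ are smooth. Since $a^{ijkl}=a^{jilk}$, the first variation of $I$ at $f$ in the direction $\zeta$ is $\int_B\mathcal E[f]\,\zeta$, where
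\[
\mathcal E[f]=2\p_i\p_k\bigl(a^{ijkl}f_{jl}\bigr)-\p_m\bigl(a^{ijkl}_{p_m}f_{ik}f_{jl}\bigr)+a_z^{ijkl}f_{ik}f_{jl}
\]
and $\p_i$ denotes the total derivative.

By antisymmetry, the first term equals $2(\p_i\p_ka^{ijkl})f_{jl}$. Its part containing third derivatives of $f$ is $2a^{ijkl}_{p_m}f_{ikm}f_{jl}$, and this cancels the corresponding part of the second term. Hence $|\mathcal E[f]|\le C(1+|D^2f|)^3$, where $C$ depends on a $C^1$ bound for $f$. Since $n+1\ge3$, the lemma follows by integrating along the segment from $f_0$ to $f_1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMN} S.~Brendle, F.~C.~Marques, and A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.

\bibitem{Ca} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

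\bibitem{CY} S.~Y.~Cheng and S.~T.~Yau, \emph{Hypersurfaces with constant scalar curvature}, Math. Ann. \textbf{225} (1977), 195--204.

\bibitem{CL} S.~S.~Chern and R.~K.~Lashof, \emph{On the total curvature of immersed manifolds. II}, Michigan Math. J. \textbf{5} (1958), 5--12.

\bibitem{dCW} M.~P.~do~Carmo and F.~W.~Warner, \emph{Rigidity and convexity of hypersurfaces in spheres}, J. Differential Geom. \textbf{4} (1970), 133--144.

\bibitem{FZ} D.~Faraco and X.~Zhong, \emph{Quasiconvex functions and Hessian equations}, Arch. Ration. Mech. Anal. \textbf{168} (2003), 245--252.

\bibitem{Fr} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. \textbf{83} (1966), 68--73.

\bibitem{Gh} M.~Ghomi, \emph{Convexity of hypersurfaces in Riemannian manifolds}, arXiv:2612.11645.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

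\bibitem{HaW} F.~Hang and X.~Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. \textbf{19} (2009), 628--642.

\bibitem{HW10} L.-H.~Huang and D.~Wu, \emph{Rigidity theorems on hemispheres in non-positive space forms}, Comm. Anal. Geom. \textbf{18} (2010), 339--363.

\bibitem{HW13} L.-H.~Huang and D.~Wu, \emph{Hypersurfaces with nonnegative scalar curvature}, J. Differential Geom. \textbf{95} (2013), 249--278.

\bibitem{HW} L.-H.~Huang and D.~Wu, \emph{Geometric inequalities and rigidity theorems on equatorial spheres}, arXiv:1104.0406.

\bibitem{Sa} R.~Sacksteder, \emph{On hypersurfaces with no negative sectional curvatures}, Amer. J. Math. \textbf{82} (1960), 609--630.

\bibitem{Sv} V.~\v{S}ver\'ak, \emph{New examples of quasiconvex functions}, Arch. Rational Mech. Anal. \textbf{119} (1992), 293--300.

\bibitem{Wh} H.~Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. \textbf{1} (1935), 514--517.

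\bibitem{ZZ} Y.~Zhang and B.~Zhao, \emph{Scalar curvature rigidity of small spherical caps with arbitrary fill-ins}, arXiv:2610.18413.

\end{thebibliography}

\end{document}
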